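\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\B}{\mathcal{B}}

\title{Short Proofs for Forward-backward Contention Resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In forward-backward contention resolution, elements arrive in a known order or in its reverse, each with probability $1/2$. Ma, MacRury and Stein proved that when one element can be accepted and $\rho$ are active in expectation, the optimal selection guarantee is $1/(\rho+e^{-\rho/2})$. For $\rho=1$ this is about $0.622$. Their proof uses a linear program, a continuous relaxation of it, and an explicit dual solution.

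We prove both directions of this theorem, for every $\rho$, in about a page and without any of these tools. The upper bound comes from the probability that nothing is accepted, and the matching scheme from the probability that a run of elements contains an active one. We also give short proofs of the other theorems of their paper: the bounds $1/3$ and $1/(2+e^{-1})$ for knapsack, and the reduction from fair rationing.
\end{abstract}

\section{Introduction}

A truck that hands out food along a fixed route favors the early stops, unless it holds something back for the later ones. Driving the route in reverse on half of the days offsets part of this bias. Ma, MacRury and Stein \cite{MMS} measured the gain using contention resolution schemes (CRS), which select a feasible subset of randomly active elements while giving each element a guaranteed chance of selection \cite{CVZ,FSZ}.

Their main result is the exact guarantee for a single unit of supply (Theorems~\ref{thm:pos} and~\ref{thm:hard}). In this paper we give a direct proof of it, which also explains where the constant comes from. The proof is in Section~\ref{sec:single} and needs only the definitions of Section~\ref{sec:crs}. Sections~\ref{sec:red} and~\ref{sec:knap} simplify the proofs of their other three theorems. All five theorems are due to \cite{MMS} and carry the same numbers as there. Our contribution is the proofs, which are self-contained.

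\subsection{Rationing Preliminaries}

\begin{definition}[Rationing]
Agents $i\in[n]$ have independent demands $D_i\ge0$ with known distributions and positive means. An algorithm chooses allocations $Y_i\in[0,D_i]$ with $\sum_iY_i\le1$. Agent $i$ receives service $s_i(Y_i,D_i)$, where $s_i$ has one of three forms:
\[
\text{Type-I: }\ \I(y=d),\qquad \text{Type-II: }\ y/\E[D_i],\qquad \text{Type-III: }\ y/d\ \ (\text{with }0/0=1).
\]
An \emph{offline} algorithm sees all demands first. An \emph{online} algorithm is told an arrival order $\Lambda$, drawn independently of the demands. It then sees the demands in that order and fixes each $Y_i$ on seeing $D_i$.
\end{definition}

The benchmark is the \emph{ex-ante region} $\B$ of Definition~\ref{def:region}, in which the supply constraint need only hold in expectation. The next theorem holds for any distribution of $\Lambda$, provided the CRS is run under the same distribution.

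\begin{theorem}\label{thm:red}
The region $\B$ is convex and contains the expected service vector of every algorithm. For each $\beta\in\B$, an $\alpha$-selectable knapsack CRS yields an online algorithm with $\E[s_i(Y_i,D_i)]\ge\alpha\beta_i$ for all $i$. If no agent has Type-I service, an $(\alpha,1)$-selectable single-unit CRS yields the same conclusion.
\end{theorem}

\subsection{Contention Resolution Preliminaries}\label{sec:crs}

A CRS is told the arrival order $\Lambda$ of the elements $1,\dots,n$. It observes their independent random states in that order, and accepts or rejects each element irrevocably on arrival. It knows the distributions of the states and may randomize. In a \emph{forward-backward} CRS (FB-CRS), $\Lambda$ is $1,\dots,n$ or $n,\dots,1$ with probability $1/2$ each, independently of the states. We write $j<_\sigma i$ if $j$ precedes $i$ in the order $\sigma$.

In the \emph{single-unit} problem, element $i$ is \emph{active} with probability $x_i$, and at most one element may be accepted, which must be active. A scheme is \emph{$(\alpha,\rho)$-selectable} if, on every input with $\sum_ix_i\le\rho$,
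\[
\Pr[i\text{ is accepted}\mid i\text{ is active}]\ge\alpha\qquad\text{for all }i.
\]

In the \emph{knapsack} problem, element $i$ has a random size $S_i\in[0,1]\cup\{\infty\}$, where $\infty$ means inactive. The accepted sizes must sum to at most $1$. Put $\mu_i=\E[S_i\I(S_i<\infty)]$. A scheme is \emph{$\alpha$-selectable} if, on every input with $\sum_i\mu_i\le1$,
\[
\Pr[i\text{ is accepted}\mid S_i=s]\ge\alpha\qquad\text{for all }i\text{ and all }s\in[0,1].
\]
Conditioning on the state of $i$ means running the scheme with that state fixed.

\subsection{Results for Forward-backward Contention Resolution}

For $\rho\ge0$, let
\[
\alpha_\rho:=\frac1{\rho+e^{-\rho/2}}=\frac{e^{\rho/2}}{1+\rho e^{\rho/2}}.
\]

\begin{theorem}\label{thm:pos}
For every $\rho\ge0$, some single-unit FB-CRS is $(\alpha_\rho,\rho)$-selectable.
\end{theorem}

\begin{theorem}\label{thm:hard}
For every $\rho\ge0$, an $(\alpha,\rho)$-selectable single-unit FB-CRS must have $\alpha\le\alpha_\rho$.
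\end{theorem}

For comparison with $\alpha_1\approx0.622$, the optimal guarantee at $\rho=1$ is $1/2$ under one fixed order \cite{Alaei} and $1-1/e\approx0.632$ under a uniformly random order \cite{LS}.

\begin{theorem}\label{thm:kpos}
Some knapsack FB-CRS is $1/3$-selectable.
\end{theorem}

\begin{theorem}\label{thm:khard}
An $\alpha$-selectable knapsack FB-CRS must have $\alpha\le1/(2+e^{-1})$.
\end{theorem}

Under one fixed order, the optimal knapsack guarantee is $1/(3+e^{-2})\approx0.319$ \cite{JMZ}.

\subsection{Technical Overview}

\paragraph{Reduction.}
For Type-II and Type-III agents, \cite{MMS} caps each allocation at a calibrated threshold, and analyzes the result with concavity, the FKG inequality and the rearrangement inequality. We instead give each agent the conditional probability that the CRS would accept it. This is the usual way to turn a randomized algorithm into a fractional one. Both service types are linear in the allocation, so the guarantee transfers at once.

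\paragraph{Single-unit FB-CRS.}
The constant is the solution of
\[
1=\underbrace{\alpha\rho}_{\text{something is accepted}}+\underbrace{\alpha e^{-\rho/2}}_{\text{nothing is accepted}}.
\]
The middle element is in the middle under both orders, so the unit must reach it with probability at least $\alpha$. When all the $x_i$ are small, the second half then has no active element with probability about $e^{-\rho/2}$, and the unit is wasted. This is our whole proof of Theorem~\ref{thm:hard}. It uses the same input as \cite{MMS}, where the bound is obtained by constructing a dual solution and checking it through Riemann sums. That solution has a spike at the middle element, which our argument explains.

For Theorem~\ref{thm:pos}, we let $q_i$ be the probability that no element between $i$ and the middle is active. We accept an active $i$ with probability $\alpha q_i$ when it comes in the second half, and $\alpha(2-q_i)$ when it comes in the first. This shape is taken from \cite{MMS}, who solve a continuous problem by a piecewise exponential function and average that function over intervals. Our probabilities approach their function as $\max_ix_i\to0$. Defining them through $q_i$ removes the continuous problem, and every constraint then follows from one counting identity.

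\paragraph{Knapsack FB-CRS.}
We keep the acceptance rule and the linear target function of \cite{MMS}, and the invariant that they adapt from Jiang, Ma and Zhang \cite{JMZ}. We shorten the analysis in two places. First, we prove the invariant on its own, without the simultaneous induction on feasibility in \cite{MMS}, by reducing all possible sizes to two pairs of inequalities. Second, we apply it at a single scale chosen by averaging, instead of estimating an integral over several ranges. This leaves one quadratic inequality to check.

\subsection{Further Related Work}

\paragraph{Online rationing.}
Sankararaman, Srinivasan and Xu \cite{SSX} obtain the ratio $1/2$ for Type-III service under a fixed order. Averbakh et al.\ \cite{AJSWW} obtain tight guarantees, as a function of the load, for rationing indivisible units.

\paragraph{Contention resolution and prophet inequalities.}
The forward-backward order was studied for prophet inequalities by Arsenis, Drosis and Kleinberg \cite{ADK}, who obtained the ratio $(\sqrt5-1)/2$ with a single threshold. The rule that we use to realize prescribed acceptance probabilities is the single-unit case of Alaei's \cite{Alaei}; see \cite{Ma} for an exposition in terms of rationing. We know of no earlier proof of Theorems~\ref{thm:pos}--\ref{thm:khard} besides that of \cite{MMS}.

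\section{Reducing from Rationing to CRS}\label{sec:red}

\begin{definition}\label{def:region}
A \emph{plan} is a family of independent pairs $(D_i,X_i)$, where $D_i$ is the demand of $i$, the \emph{offer} $X_i$ lies in $[0,\min\{D_i,1\}]$, and $\sum_i\E[X_i]\le1$. The region $\B$ consists of the $\beta\in[0,1]^n$ for which some plan has $\E[s_i(X_i,D_i)]\ge\beta_i$ for all $i$.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
The conditions in Definition~\ref{def:region} are linear in the laws of the pairs $(D_i,X_i)$, so $\B$ is convex. Given any algorithm, independent pairs with the laws of $(D_i,Y_i)$ form a plan with the same expected services.

Now fix a plan for $\beta\in\B$. When $i$ arrives, draw $X_i$ from its conditional law given $D_i$.

Given a knapsack CRS, run it with sizes $S_i=X_i$. Set $Y_i=X_i$ if $i$ is accepted and $Y_i=0$ otherwise. Conditional on $(D_i,X_i)$, acceptance has probability at least $\alpha$. Hence $\E[s_i(Y_i,D_i)]\ge\alpha\beta_i$.

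Given a single-unit CRS, imagine making each $i$ active by an independent coin of bias $X_i$. The elements are then independently active with probabilities $x_i=\E[X_i]$, which sum to at most $1$. Allocate
\[
Y_i=\Pr[\text{the CRS accepts }i\mid\Lambda,X_1,\dots,X_n].
\]
This depends only on $\Lambda$ and the offers drawn so far, so the algorithm is online. It is feasible because $Y_i\le X_i\le D_i$ and at most one element is accepted. The CRS sees $(D_i,X_i)$ only through the coin of $i$, so
\[
\E[Y_i\mid D_i,X_i]=X_i\Pr[i\text{ is accepted}\mid i\text{ is active}]\ge\alpha X_i.
\]
Type-II and Type-III service are linear in the allocation when $D_i>0$, and $Y_i=X_i=0$ when $D_i=0$. Hence $\E[s_i(Y_i,D_i)]\ge\alpha\E[s_i(X_i,D_i)]\ge\alpha\beta_i$.
\end{proof}

\begin{remark}
The region is described differently in \cite{MMS}. Write $D_i$ as a non-decreasing function of a uniform quantile $Q_i$, and let $M_i=\min\{D_i,1\}$. They ask for thresholds $t_i$ with $\sum_i\E[M_i\I(Q_i\le t_i)]\le1$ and $\beta_i=\E[s_i(M_i,D_i)\I(Q_i\le t_i)]$. Such a $\beta$ lies in $\B$: take $X_i=M_i\I(Q_i\le t_i)$.

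Conversely, write an offer as $\theta M_i$ with $\theta\in[0,1]$, taking $\theta=1$ if $M_i=0$. It gives service at most $\theta s_i(M_i,D_i)$. Zero demands cost no supply, and for all three types $s_i(M_i,D_i)/M_i$ is non-increasing in $D_i>0$. By the greedy rule for fractional knapsack, the cheapest way to reach service $\beta_i$ is to take the lowest quantiles in full until $\beta_i$ is reached. So the two regions are equal.
\end{remark}

\section{Details of Single-unit FB-CRS Results}\label{sec:single}

\subsection{Positive Result: Proving Theorem~\ref{thm:pos}}

Given an order $\sigma$ and \emph{targets} $c_\sigma(i)\ge0$, define
\[
r_\sigma(i):=1-\sum_{j<_\sigma i}x_jc_\sigma(j).
\]

\begin{lemma}[Alaei's rule]\label{lem:rule}
If $c_\sigma(i)\le r_\sigma(i)$ for all $i$, then under order $\sigma$ there is a scheme that accepts each $i$ with probability $c_\sigma(i)$, conditional on $i$ being active.
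\end{lemma}

\begin{proof}
If $i$ is active and nothing has been accepted, accept $i$ with probability $c_\sigma(i)/r_\sigma(i)$, reading $0/0$ as $0$. By induction, nothing is accepted before $i$ with probability $r_\sigma(i)$. This event is independent of whether $i$ is active.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
Since $\alpha_\rho$ decreases in $\rho$, we may assume $\sum_ix_i=\rho$. Write $\alpha=\alpha_\rho$. Suppose first that the list $1,\dots,n$ can be \emph{cut} into a prefix and a suffix, each with $\sum x_i=\rho/2$. Let $K_i$ be the set of elements strictly between $i$ and the cut, and put
\[
q_i:=\prod_{j\in K_i}(1-x_j),\qquad
c_\sigma(i):=\begin{cases}\alpha(2-q_i)&\text{if $i$ comes before the cut in $\sigma$,}\\ \alpha q_i&\text{if $i$ comes after the cut in $\sigma$.}\end{cases}
\]
The two targets of each element average to $\alpha$. By Lemma~\ref{lem:rule}, it remains to fix $\sigma$ and check that $c_\sigma(i)\le r_\sigma(i)$.

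If $K$ is a run of consecutive elements with one end at the cut, then
\begin{equation}\label{eq:run}
\sum_{j\in K}x_jq_j=1-\prod_{j\in K}(1-x_j).
\end{equation}
Indeed, both sides are the probability that $K$ contains an active element; the left side sums over the active element nearest the cut. In particular, $\sum_{j\in K_i}x_jq_j=1-q_i$.

Let $A$ be the half that arrives first. By \eqref{eq:run} and $\prod_{j\in A}(1-x_j)\le e^{-\rho/2}$, the value of $r_\sigma$ at the cut is
\[
r^*:=1-\alpha\sum_{j\in A}x_j(2-q_j)\ \ge\ 1-\alpha\bigl(\rho-1+e^{-\rho/2}\bigr)=\alpha.
\]
If $i$ comes after the cut, then
\[
r_\sigma(i)=r^*-\alpha\sum_{j\in K_i}x_jq_j\ \ge\ \alpha-\alpha(1-q_i)=c_\sigma(i).
\]
If $i$ comes before the cut, then since $c_\sigma(j)\ge\alpha q_j$ for all $j$,
\[
r_\sigma(i)\ \ge\ r^*+\alpha\sum_{j\in K_i}x_jq_j\ \ge\ \alpha+\alpha(1-q_i)=c_\sigma(i).
\]

Finally, suppose the halfway point falls inside an element $k$. Split $x_k$ at that point into two adjacent pieces and compute the targets as above. Both pieces touch the cut, so both get target $\alpha$ in both orders. Give $k$ the target $\alpha$. Then $r_\sigma(i)$ is unchanged for $i\ne k$, and $r_\sigma(k)$ is the value for the piece that arrives first. So all the inequalities still hold.
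\end{proof}

\begin{remark}
For this scheme, the rationing algorithm of Section~\ref{sec:red} has a closed form. Under order $\sigma$ it allocates $Y_i=X_iR_i\,c_\sigma(i)/r_\sigma(i)$, where $R_i$ is the supply left when $i$ arrives. It needs no sampling of the distribution of $R_i$.
\end{remark}

\subsection{Hardness Result: Proving Theorem~\ref{thm:hard}}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Take $n=2m+1\ge\rho$ elements with $x_i=\rho/n$. In both orders, the last $m+1$ arrivals begin with element $m+1$. Let $F$ be the event that nothing is accepted before this element arrives. Given the order, $F$ is independent of the states of the last $m+1$ arrivals.

Element $m+1$ can be accepted only if $F$ occurs, so $\Pr[F]\ge\alpha$. If $F$ occurs and the last $m+1$ arrivals are all inactive, then nothing is ever accepted. Therefore
\begin{equation}\label{eq:hard}
1=\sum_{i=1}^n\Pr[i\text{ is accepted}]+\Pr[\text{nothing is accepted}]\ \ge\ \alpha\rho+\alpha\Bigl(1-\frac\rho n\Bigr)^{m+1}.
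\end{equation}
Letting $m\to\infty$ gives $1\ge\alpha(\rho+e^{-\rho/2})$.
\end{proof}

\section{Details of Knapsack FB-CRS Results}\label{sec:knap}

\subsection{Positive Result: Proving Theorem~\ref{thm:kpos}}

Fix an order and number the elements by arrival. Fix $\gamma>0$ and targets $c_i\in[0,\gamma]$. Let $T_i$ be the \emph{load}, that is, the total size accepted before $i$, and put $P_i(s)=\Pr[0<T_i\le1-s]$. The rule of \cite{MMS} uses an empty knapsack only as a last resort. On seeing $S_i=s\le1$, it accepts $i$ with probability
\[
\min\Bigl\{1,\frac{c_i}{P_i(s)}\Bigr\}\ \text{ if }0<T_i\le1-s,\qquad
\min\Bigl\{1,\frac{\max\{c_i-P_i(s),0\}}{\Pr[T_i=0]}\Bigr\}\ \text{ if }T_i=0,
\]
and otherwise rejects. A zero denominator concerns only an event of probability zero. Since $T_i$ and $S_i$ are independent,
\begin{equation}\label{eq:acc}
\Pr[i\text{ is accepted}\mid S_i=s]=\min\{c_i,\ \Pr[T_i\le1-s]\}.
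\end{equation}
So no target is exceeded, and the target of $i$ is met if $\Pr[T_i=0]\ge c_i$. The next two lemmas hold whether or not the targets are met. The first is the invariant of \cite{JMZ,MMS}.

\begin{lemma}\label{lem:inv}
Fix $i$ and $b\in(0,1/2]$. Let $u=\Pr[0<T_i\le b]/\gamma$ and $v=\Pr[b<T_i\le1-b]/\gamma$. Then $u\le e^{-v}$.
\end{lemma}

\begin{proof}
We use induction on $i$. For $i=1$ we have $u=0$. Assume the claim for $i$. Let $u',v'$ be the same quantities for $T_{i+1}$, and let $u_s,v_s$ be their values conditional on $S_i=s$. Put
\[
\delta=\Pr[T_i=0,\ T_{i+1}>0\mid S_i=s]/\gamma.
\]
Loads never decrease, so only this mass, which lands at $s$, can increase $u$ or $u+v$. If $\delta>0$, then the rule gives $\delta\le1-P_i(s)/\gamma$, and every non-empty knapsack with room accepts $i$. There are three cases.
\begin{enumerate}
\item If $\delta=0$ or $s>1-b$, then $u_s\le u$ and $u_s+v_s\le u+v$.
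\item If $\delta>0$ and $s\le b$, then $\delta\le1-u-v$. So $u_s\le1-v$ and $u_s+v_s\le1$.
\item If $\delta>0$ and $b<s\le1-b$, then $\delta\le1-u$, so $u_s+v_s\le v+1$. Also $u_s=0$, because every load in $(0,b]$ accepts $i$, and $s>b$.
\end{enumerate}
Since $u\le e^{-v}$ and $1-v\le e^{-v}$, the first two cases both give $u_s\le e^{-v}$ and $u_s+v_s\le v+e^{-v}$. Let $p$ be the probability that $S_i$ falls in the third case, and let $t=v+p$. Averaging over $S_i$,
\[
u'\le(1-p)e^{-v}\le e^{-t},\qquad u'+v'\le t+(1-p)e^{-v}\le t+e^{-t}.
\]
If $v'\le t$, the first bound gives $u'\le e^{-v'}$. If $v'>t$, the second does, because $z+e^{-z}$ is increasing for $z\ge0$.
\end{proof}

\begin{lemma}\label{lem:load}
If $\E[T_i]\le3\gamma/4$, then $\Pr[T_i>0]\le\gamma+\E[T_i]$.
\end{lemma}

\begin{proof}
Let $U(t)=\Pr[0<T_i\le t]/\gamma$ and $\ell=\E[T_i]/\gamma$. Then
\[
U(1)-\ell=\frac{\E[(1-T_i)\I(T_i>0)]}{\gamma}=\int_0^1U(t)\,dt=\int_0^{1/2}\bigl(U(b)+U(1-b)\bigr)\,db.
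\]
Choose $b\in(0,1/2]$ at which the last integrand is at least its average. With $u,v$ as in Lemma~\ref{lem:inv}, this says
\[
2(U(1)-\ell)\le2u+v.
\]
Since $u+v\le U(1)$, it follows that $v\le2\ell\le3/2$. The convex function $2e^{-z}+z$ is at most $2$ at $z=0$ and at $z=3/2$, hence also at $z=v$. Lemma~\ref{lem:inv} now gives $2u+v\le2$, so $U(1)\le1+\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kpos}]
Place the elements from left to right in $[0,1]$, as non-overlapping intervals of lengths $\mu_1,\dots,\mu_n$. For the backward order, reflect the picture by $z\mapsto1-z$. Give an element whose interval has midpoint $z$ the target
\[
\phi(z)=\frac{4-2z}9\ \le\ \gamma:=\frac49.
\]
Since $\phi(z)+\phi(1-z)=2/3$, the two targets of each element average to $1/3$. It remains to show that they are met.

Fix an order and an element $i$ with midpoint $z$. The earlier elements lie in $[0,z]$. As $\phi$ is linear, $c_j\mu_j$ is the integral of $\phi$ over the interval of $j$. So by \eqref{eq:acc},
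\[
\E[T_i]\le\sum_{j<i}c_j\mu_j\le\int_0^z\phi(t)\,dt=\frac{4z-z^2}9\le\frac13=\frac{3\gamma}4.
\]
By Lemma~\ref{lem:load},
\[
\Pr[T_i>0]+c_i\le\frac49+\frac{4z-z^2}9+\frac{4-2z}9=1-\frac{(1-z)^2}9\le1.
\]
Thus $\Pr[T_i=0]\ge c_i$, and \eqref{eq:acc} shows that the target is met for every size $s\in[0,1]$.
\end{proof}

\subsection{Hardness Result: Proving Theorem~\ref{thm:khard}}

\begin{proof}[Proof of Theorem~\ref{thm:khard}]
We follow \cite{MMS}. Fix $\rho\in(1,2)$ and take $n=2m+1\ge3$ elements. Each has size $1/\rho$ with probability $\rho/n$ and is otherwise inactive. Then $\sum_i\mu_i=1$ and at most one element fits, so \eqref{eq:hard} applies. Letting $m\to\infty$ and then $\rho\to2$ gives $\alpha\le1/(2+e^{-1})$.
\end{proof}

\end{document}
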